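# Global entropy solutions for isentropic gas flows and $2\times2$ hyperbolic systems on arbitrary finite networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** For subsonic flows through a single junction, global entropy solutions with small total variation are known from the work of Colombo, Garavello, Herty and Sachers. On a general network, waves pass through the junctions infinitely often, and each passage may multiply their variation by a fixed factor, so that theory covers only a finite time. In this paper, we prove global existence on every finite network of genuinely nonlinear $2\times2$ systems, provided that the junctions and the source terms produce no energy. The initial data need only be small in $L^\infty$. The solution has bounded variation at positive times and satisfies the nonlinear junction conditions exactly. This extends the Glimm–Lax existence theorem to networks, and it applies to isentropic gas flow with continuous Bernoulli function at the junctions, with or without friction. We also obtain exponential decay in $L^\infty$ under the boundary condition known to give $H^2$ stability of smooth solutions.

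**Keywords:** Hyperbolic conservation law, gas network, entropy solution, genuinely nonlinear, front tracking, Glimm–Lax theory.

## 1 Introduction

Consider $N$ systems of two balance laws, one for each pipe of a network:

$$
\partial_tU_j+\partial_xf_j(U_j)=g_j(U_j),\qquad U_j(0,x)=U_{j,0}(x),\qquad 0<x<1,\quad 1\le j\le N. \tag{1.1}
$$

Here $U_j\in\mathbb R^2$ is the deviation from a constant state, $f_j$ is smooth, and $g_j$ is Lipschitz with $g_j(0)=0$. It is assumed that $\nabla f_j$ has genuinely nonlinear eigenvalues $\lambda_{j,1}<0<\lambda_{j,2}$ near $0$. Choose Riemann invariants $W_j=(z_j,w_j)$ vanishing at $0$, with $z_j$ transported at speed $\lambda_{j,1}$ and $w_j$ at speed $\lambda_{j,2}$. Normalize them so that $\partial_z\lambda_{j,1}>0$ and $\partial_w\lambda_{j,2}>0$.

The invariants leaving the pipes and those entering them are, respectively,

$$
\xi(t)=\big(z_j(t,0+),\,w_j(t,1-)\big)_{j=1}^N,\qquad \zeta(t)=\big(z_j(t,1-),\,w_j(t,0+)\big)_{j=1}^N .
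$$

All the junction and boundary conditions are collected in

$$
\zeta(t)=G(\xi(t)), \tag{1.2}
$$

where $G$ is smooth and $G(0)=0$. This places no restriction on the underlying finite graph.

Let $(E_j,Q_j)$ be a smooth entropy pair with $E_j(0)=Q_j(0)=0$, $\nabla E_j(0)=0$ and $\nabla^2E_j(0)>0$. A bounded function $U=(U_1,\dots,U_N)\in C([0,T];L^1)$ is called an *entropy solution* if:

- $\operatorname{TV}U(t)$ is bounded on $[s,T]$ for each $s>0$;
- (1.1) and $\partial_tE_j+\partial_xQ_j\le\nabla E_j\cdot g_j$ hold in distributions;
- (1.2) holds for almost every $t$.

We say that the network *produces no energy* if, for all small states and all small boundary values satisfying (1.2),

$$
\nabla E_j\cdot g_j\le0\quad(1\le j\le N),\qquad \sum_{j=1}^N\big[Q_j(U_j(1-))-Q_j(U_j(0+))\big]\ge0. \tag{1.3}
$$

We prove the following.

**Theorem 1.1.** *In each case below there exist $\delta,\nu,C>0$ such that the conclusion holds whenever $\|U_0\|_{L^\infty}\le\delta$.*

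*(i) If (1.3) holds, then (1.1)–(1.2) admits an entropy solution for all $t\ge0$, and*

$$
\|U(t)\|_{L^\infty}\le C\min\Big\{\|U_0\|_{L^\infty}^{2/3},\ (1+t^{-1/3})\|U_0\|_{L^2}^{2/3}\Big\},\qquad \operatorname{TV}U(t)\le C(1+t^{-1}). \tag{1.4}
$$

*(ii) Suppose that $g_j(U_j)=O(|U_j|^2)$ and that $\|DG'(0)D^{-1}\|<1$ for some positive diagonal matrix $D$, in the Euclidean operator norm. Then there is a global entropy solution satisfying (1.4) and*

$$
\|U(t)\|_{L^\infty}\le Ce^{-\nu t}\|U_0\|_{L^\infty}^{2/3}.
$$

*(iii) If the matrix condition in (ii) is weakened to $\|DG'(0)D^{-1}\|\le1$, then an entropy solution satisfying (1.4) exists for $0\le t\le C^{-1}\|U_0\|_{L^2}^{-2/3}$.*

The principal example is a finite connected graph of pipes with lengths $L_j$, cross-sections $S_j$ and friction coefficients $\kappa_j\ge0$. The density and velocity satisfy

$$
\partial_t\rho_j+\partial_x(\rho_jv_j)=0,\qquad \partial_t(\rho_jv_j)+\partial_x\big(\rho_jv_j^2+p(\rho_j)\big)=-\kappa_j\rho_jv_j|v_j|. \tag{1.5}
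$$

The pressure is smooth, with $p'>0$ and $2p'+\rho p''\ne0$ at a given density $\bar\rho>0$. Set $H(\rho)=\int_{\bar\rho}^\rho p'(s)s^{-1}ds$. At each vertex, with velocities directed away from it, one imposes

$$
\sum S_j\rho_jv_j=0,\qquad H(\rho_j)+\tfrac12v_j^2\ \text{ is the same at all adjacent pipe ends}. \tag{1.6}
$$

A vertex of degree one is thus a closed end.

**Corollary 1.1.** *If $(\rho_0-\bar\rho,v_0)$ is small in $L^\infty$, then (1.5)–(1.6) admits a global entropy solution, and $U=(\rho-\bar\rho,\rho v)$ satisfies (1.4). If moreover all $\kappa_j>0$ and $\bar\rho$ is the mean initial density, then $\|U(t)\|_{L^\infty}\to0$ as $t\to\infty$.*

**Remark 1.1.** The graph may contain loops, and no relation is required among the lengths or cross-sections. The choice $p(\rho)=\rho^2/2$ gives the shallow water equations in horizontal rectangular channels.

**Remark 1.2.** The Bernoulli function in (1.6) is often replaced by $p$ or by $p+\rho v^2$. Such junctions may produce energy at cubic order. They have the same linearization as (1.6), and Theorem 1.1(iii) applies to them. We do not obtain global existence in that case. Uniqueness is not addressed in this paper.

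**Remark 1.3.** The power of the $L^2$ norm in (1.4) cannot be increased. When $g_j=0$, a smooth simple wave of height $s$ and width proportional to $s$ has $L^2$ norm of order $s^{3/2}$, and it keeps its height for a time independent of $s$.

Let us review the related literature; a survey is given in [4]. Junctions with equal pressure were studied in [1], and (1.6) was analysed in [18]. The Cauchy problem with small BV data at one junction was solved in [6, 7]. At a junction of $k\ge3$ identical pipes, a weak wave of strength $\sigma$ produces waves of total strength about $(3-4/k)|\sigma|$. Iterating the single-junction theory on a general network therefore gives only a lifespan logarithmic in the size of the data.

Global BV solutions on an interval are known for particular reflecting walls [17] and under boundary conditions that dissipate total variation [10, 19]. For arbitrary gas networks, [14] constructs global solutions with large data by compensated compactness. There the junctions are described by entropy flux inequalities, and equations such as (1.6) are not recovered. The matrix condition in Theorem 1.1(ii) gives $H^2$ stability of smooth solutions [9], but it does not give $C^1$ stability [11]. On the line, existence for small $L^\infty$ data is the theorem of Glimm and Lax [13]; see also [2]. We know of no earlier global existence result for (1.5)–(1.6) on general networks, even for small smooth data.

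In this paper, we allow the total variation to become of order one and keep only the amplitude small. Across a shock, the other Riemann invariant jumps only at third order. Thus interactions remain negligible when the variation is large and the amplitude is small. Within a pipe, rarefactions spread, which reduces the variation to a level independent of its previous value. This compensates for any amplification at the junctions. The same spreading turns an $L^2$ bound into an $L^\infty$ bound, so the solution continues as long as its energy is small.

The use of cubic interactions and of spreading comes from [13], and a front tracking version of spreading appears in [5]. We also use Lax's integrating factor [15], a Glimm functional with boundary weights as in [19], and spatially weighted energies as in [8]. Our scheme postpones the creation of small waves, in the spirit of the simplified Riemann solver in [3].

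Section 2 collects the properties of waves and entropies. In Section 3, approximate solutions are constructed and estimated. In Section 4, we pass to the limit and prove a continuation criterion valid for every $G$. Theorem 1.1 and Corollary 1.1 are proved in Section 5.

## 2 Properties of the elementary waves and entropies

We usually omit the pipe index and identify $U$ with $W$. All states lie in a small neighbourhood of $0$. Constants $C$ depend only on the systems, on $G$ and on the chosen entropies.

We use the following classical facts [12, 16]. A $k$-wave of strength $\sigma$ joins a left state $W^-$ to the right state

$$
W^+=W^-+\begin{cases}(\sigma,\varphi_1(W^-,\sigma)),&k=1,\\ (\varphi_2(W^-,\sigma),\sigma),&k=2,\end{cases}\qquad \varphi_k=\min\{\sigma,0\}^3\psi_k(W^-,\sigma), \tag{2.1}
$$

with $\psi_k$ smooth. It is a rarefaction if $\sigma>0$ and a Lax shock if $\sigma<0$. Sufficiently weak Lax shocks satisfy the entropy inequality for any given entropy with positive definite Hessian. The Riemann problem has a unique small solution. Its wave strengths are Lipschitz in the data, and they equal $[z]$ and $[w]$ up to $O(|[W]|^3)$.

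Suppose that the states at the $2N$ pipe ends do not satisfy (1.2). Let a wave enter the pipe from each end, and let $\beta\in\mathbb R^{2N}$ be the vector of their strengths. By (2.1), the entries of $\zeta$ change by $\pm\beta_i$, while $\xi$ changes by $O(|\beta|^3)$. The implicit function theorem gives a unique small $\beta$ which restores (1.2), and

$$
|\beta|\le C|\zeta-G(\xi)|. \tag{2.2}
$$

We call this the *junction Riemann problem*.

**Lemma 2.1.** *For any real $q_1,q_2$ there is a smooth entropy pair with*

$$
E=\frac{q_1z^2}{\lambda_1(0)}+\frac{q_2w^2}{\lambda_2(0)}+O(|W|^3),\qquad Q=q_1z^2+q_2w^2+O(|W|^3).
$$

*If $q_1<0<q_2$, then $E$ is uniformly convex in $U$ near $0$.*

**Proof.** The equations $Q_z=\lambda_1E_z$ and $Q_w=\lambda_2E_w$ are compatible when

$$
(\lambda_1-\lambda_2)E_{zw}+(\partial_w\lambda_1)E_z-(\partial_z\lambda_2)E_w=0 .
$$

Solve this linear Goursat problem with $E(z,0)=q_1z^2/\lambda_1(0)$ and $E(0,w)=q_2w^2/\lambda_2(0)$. Then $\nabla E(0)=0$, and the equation gives $E_{zw}(0)=0$. $\square$

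Besides $E_j$, we use two convex entropies in each pipe, with $(q_1,q_2)=(-1,\theta_0)$ and $(-\theta_0,1)$. Here $\theta_0>0$ satisfies $\theta_0\|G'(0)\|^2\le\frac12$. Two more are specified in Section 5. From now on, a *solution* means an entropy solution which satisfies the inequalities for this whole finite list.

For $r>0$, define

$$
V_r(W)=\sup_{j,\ |I|\le r}\operatorname{TV}(W_j;I),\qquad e_r(W)=\sup_{j,\ |I|\le r}\frac1r\int_I|W_j|^2dx,
$$

where $I$ ranges over open intervals. Set $\Lambda=1+2\max_{j,k}|\lambda_{j,k}(0)|$ and $R=2\Lambda$.

For $r\le1/(8R)$, we shall rescale $(t,x)$ to $(t/r,x/r)$. The pipes then have length $L=1/r\ge8R$, the source becomes $rg$, and $V_r,e_r$ become $V_1,e_1$. In the rescaled strip $0\le t\le1$, a *trapezoid* is one of the following sets:

- $\{|x-x_0|<R-\Lambda t\}$ in a single pipe, where $R\le x_0\le L-R$;
- the union over all pipes of $\{x<2R-\Lambda t\}$ and $\{x>L-2R+\Lambda t\}$.

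The second is the *boundary trapezoid*. Every horizontal interval of length at most one lies in a trapezoid, together with its backward cone of speed $\Lambda$.

**Lemma 2.2.** *If $0\le t-s\le r\le1/(8R)$, every solution of small amplitude satisfies $e_r(W(t))\le Ce_r(W(s))$.*

**Proof.** Rescale and integrate an entropy inequality over a trapezoid. Since $|Q|\le\Lambda E$ near $0$, the slanted sides have a favourable sign. In the boundary trapezoid, use the entropy with $(q_1,q_2)=(-1,\theta_0)$ near $x=0$, and the one with $(-\theta_0,1)$ near $x=L$. The total influx through the pipe ends is then

$$
-|\xi|^2+\theta_0|\zeta|^2+O(|\xi|^3)\le0 .
$$

The source is bounded by $CE$, and Gronwall's inequality completes the proof. $\square$

**Lemma 2.3.** *Consider a sequence of solutions of small amplitude on a compact time interval. Suppose that their variations in $x$, and the variations in $t$ of their boundary values, are uniformly bounded. Then a subsequence converges in $C_tL^1_x$ to a solution.*

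**Proof.** The equation makes the sequence uniformly Lipschitz in time with values in $L^1$. By Helly's theorem, the functions and their boundary values converge along a subsequence. The equation and the entropy inequalities pass to the limit.

Let $b(t)$ be the limit of the boundary values at $x=0$. Test functions which do not vanish there give $f(b(t))=f(U(t,0+))$ almost everywhere. Since $\nabla f(0)$ is invertible, $b(t)=U(t,0+)$. The other end is treated in the same way, so (1.2) holds in the limit. $\square$

## 3 The construction of approximate solutions

We work in the rescaled strip $0\le t\le1$, $0<x<L=1/r$. Assume that

$$
\|W_0\|_{L^\infty}\le a,\qquad V_1(W_0)\le M,\qquad M^2a+Mr\le c_0, \tag{3.1}
$$

where $a>0$, $M\ge1$ and $c_0$ is sufficiently small. Put

$$
\varepsilon=(M^2a+r)a .
$$

Let $0<h<a^2/M$, and let $W_0^h$ be obtained by sampling $W_0$ on a mesh of size at most $h$. It is essential that **$c_0$ and all constants $C$ in this section are independent of $M,a,r,h$**.

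### 3.1 Front tracking scheme

The approximate solution $W^h$ is piecewise constant, and its jumps are carried by fronts of families 1 and 2. The *strength* $\sigma$ of a $k$-front is the jump of $z$ if $k=1$, and of $w$ if $k=2$. Its *defect* $d$ is the jump of the other invariant minus $\varphi_k(W^-,\sigma)$. Hence the other invariant jumps by at most $C|\sigma|^3+|d|$.

Whenever a Riemann problem is solved, a shock is represented by one front. A rarefaction is split into fronts of strength $h$, followed by one of strength at most $h$. All these fronts have zero defect.

At $t=0$, solve the interior and junction Riemann problems for $W_0^h$. Afterwards use the following rules.

1. *Crossing.* Fronts of different families pass through each other, and each keeps its jump vector $[W]$.
2. *Merging.* Two fronts of the same family form one front, whose jump vector is the sum of theirs. Crossings and mergings are both called collisions.
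3. *Reflection.* A front which reaches a pipe end is removed, and the junction Riemann problem is solved.
4. *Correction.* If $\sum|d|$, taken over all fronts, exceeds $h$ after a collision, solve the Riemann problem at every point carrying a front.
5. *Source step.* At $t=h,2h,\dots$, replace $W$ by $W+hr(\nabla_UW)g$. Then perform a correction and solve the junction Riemann problem.

Between these events, $\sum|d|\le h$.

Each front has a unique *continuation* until it reaches a pipe end. At a collision or correction, this is the first outgoing front of its family, which is retained even if its strength is zero. The *strength created* at a correction is the sum of the absolute changes in strength along continuations and the absolute strengths of new fronts.

The Lipschitz property of the Riemann solver and (2.2) give

$$
\text{strength created at a correction}\le C_0\sum(|d|+hr|\sigma|), \tag{3.2}
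$$

$$
\text{strength emitted at a reflection}\le C_0(|\sigma|+|d|), \tag{3.3}
$$

with $C_0\ge1$. Estimate (3.2) holds at each point separately, and the term $hr|\sigma|$ occurs only at source steps. A source step also emits strength at most $Chr\|W^h\|_{L^\infty}$ from the pipe ends.

Speeds are reassigned after every event. A front with $\sigma<0$ receives the speed of the exact shock with left state $W^-$ and strength $\sigma$. A 2-front with $\sigma\ge0$ receives the speed $\lambda_2(z^+-\bar d,w^+)$. Here $\bar d$ is the sum of the defects of the 2-fronts in its pipe, from the left end up to and including this front. For 1-fronts we use $\lambda_1(z^+,w^+-\bar d)$, with the analogous $\bar d$.

With this choice, adjacent fronts of one family with positive strengths have strictly increasing speeds. They never merge, so $\sigma\le h$ for every front. We perturb the speeds by less than $h$, preserving these strict inequalities, so that the next event is a single binary collision, a single reflection or a source step. Every $k$-front then satisfies

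$$
\lambda_k(W^+)-Ch\le\dot x\le\lambda_k(W^-)+Ch. \tag{3.4}
$$

### 3.2 Stability of the scheme

Assume for the moment that, on the time interval considered,

$$
|z|,|w|\le\bar a:=C_2a, \tag{3.5}
$$

where $C_2$ is fixed after Lemma 3.2. Let $W^{\rm out}$ denote the collection of all $z_j|_{(0,3R)}$ and $w_j|_{(L-3R,L)}$.

**Lemma 3.1.** *In every trapezoid:*

*(a) $\sum|\sigma|\le CM$ at each time;*

*(b) the total increase of $\sum|d|$ at collisions is at most $CM^2a^2$;*

*(c) the total strength created at corrections is at most $C(M^2a^2+Mr)$;*

*(d) the total strength reaching the pipe ends or emitted from them at positive times is at most $C(\operatorname{TV}W_0^{\rm out}+M^2a^2+Mr)$.*

*Moreover, there are only finitely many events.*

**Proof.** No front enters a trapezoid through a slanted side. For $|\sigma|\le2\bar a$, set

$$
m(\sigma)=|\sigma|-\frac{|\sigma|^3}{24\bar a^2}.
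$$

As a function of $|\sigma|$, it has derivative in $[\frac12,1]$. At a merging, put $\mu=m(\sigma)+m(\sigma')-m(\sigma+\sigma')$. Then

$$
|\sigma\sigma'|(|\sigma|+|\sigma'|)\le8\bar a^2\mu. \tag{3.6}
$$

Indeed, equality holds for equal signs, while $\mu\ge\min\{|\sigma|,|\sigma'|\}$ for opposite signs. At a crossing, put $\mu=0$.

Let $B=4C_0$ and $K=(B+1)C_0$, and define the size of a front by $s=m(\sigma)+K|d|$. From (2.1),

$$
|\nabla_W\varphi_k|\le C|\sigma|^3,\qquad |\varphi_k(W,\sigma+\sigma')-\varphi_k(W,\sigma)-\varphi_k(W,\sigma')|\le C|\sigma\sigma'|(|\sigma|+|\sigma'|).
$$

Together with (3.6), this shows that the increase $\iota\ge0$ of $\sum|d|$ at a collision satisfies

$$
\iota\le Ca^2(\mu+ss'). \tag{3.7}
$$

Let $\mathcal V$ be the weighted sum of the sizes in the trapezoid. In the boundary trapezoid, fronts moving towards the nearer end have weight $B$. All other fronts have weight one.

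Let $\mathcal Q=\sum ss'$, summed over pairs in the same connected piece which either belong to the same family or consist of a 2-front to the left of a 1-front. We have $\mathcal V(0+)\le C_*M$ for a fixed $C_*$. Define

$$
\mathcal F=\mathcal V+\frac{\mathcal Q}{4C_*M}.
$$

As long as $\mathcal V\le4C_*M$, an increase in one size raises the second term by at most the same amount. By (3.7) and (3.1), a collision gives

$$
\Delta\mathcal F\le-\mu-\frac{ss'}{4C_*M}+(B+1)K\iota\le-\frac12\Big(\mu+\frac{ss'}{4C_*M}\Big).
$$

At a reflection, (3.3) gives $\Delta\mathcal F\le-Bs+4C_0s=0$. By (3.2) and the choice of $K$, a correction does not increase $\mathcal F$, except at a source step, where $\Delta\mathcal F\le Chr(\mathcal V+a)$.

There are at most $1/h$ source steps. Consequently $\mathcal F\le2C_*M$ throughout, and $\sum(\mu+ss')\le CM^2$ over all collisions. This proves (a) and (b). Defects are reset at each correction, so (c) follows from (3.2).

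The quantity $|\sigma|$ is subadditive under merging. Thus the strength with which fronts of one family leave a region is bounded by the strength initially present, entering it or created in it. The same balance holds for $|d|$, with the increases $\iota$ as its source.

The fronts moving towards the nearer ends have initial total strength at most $\operatorname{TV}W_0^{\rm out}+CMa^2$. These balances and (3.3) now give (d).

Finally, finitely many trapezoids cover the strip, so (b) bounds the number of corrections. Between two corrections, each front reaches an end at most once, and the fronts emitted cannot traverse a pipe before $t=1$. Hence there are finitely many fronts. Each merging reduces their number, and each pair crosses at most once. $\square$

In the rest of this section and in Section 4, estimates are stated for $w$, with $c=\lambda_2(0)$. They hold for $z$ with $c=|\lambda_1(0)|$, after exchanging the two ends and replacing $w$ by $-z$. For small $c_0$, all 2-fronts have speeds in $(0.9c,1.1c)$.

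Fix a point $(t_1,x_1)$ off the fronts. Call a 2-front at time $t\le t_1$ a *left front* if its continuation at time $t_1$ lies in $(0,x_1)$. Define

$$
y(t)=\max\big\{0,\ x_1-1.1c(t_1-t),\ \text{positions of the left fronts}\big\}. \tag{3.8}
$$

Let $t_0=\sup\{t:y(t)=0\}$, with $t_0=0$ if this set is empty.

**Lemma 3.2.** *For $t_0<t\le t_1$,*

$$
|w(t,y(t)+)-w(t_1,x_1)|\le C\varepsilon. \tag{3.9}
$$

*Moreover, with $I=[x_1-1.1ct_1,\,x_1-0.9ct_1]\cap[0,L]$,*

$$
|w(t_1,x_1)|\le\max\Big\{\sup_{x\in I}|w_0^h(x\pm)|,\ \sup_{0<t\le t_1}|w(t,0+)|\Big\}+C\varepsilon. \tag{3.10}
$$

*The first entry is omitted if $I$ is empty, and the second is omitted if $x_1>1.1ct_1$.*

**Proof.** The function $y$ is nondecreasing, and $y(t)\le\max\{0,x_1-0.9c(t_1-t)\}$. Continuation preserves the order of 2-fronts, and their speeds are below $1.1c$. Hence, between events, the left fronts are exactly the 2-fronts at or to the left of $y(t)$. No 2-front changes sides. A 1-front can only pass from the right side to the left side.

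Suppose that $w(t,y(t)+)$ jumps at time $t$. Compare its values before and after the jump with $w$ at a fixed point just to the right of $y(t+)$. The jump is bounded by the sum of three quantities:

- the jumps of $w$ across the 1-fronts which change sides;
- the strength created in $[y(t-),y(t+)]$;
- $Chra$, if $t$ is a source step.

By the balances in Lemma 3.1, the 1-fronts which change sides have total strength at most $CM$ and total defect at most $CM^2a^2$. Their jumps of $w$ therefore add up to at most $CM^2a^2$.

For the second quantity, the defect terms in (3.2) add up to at most $CM^2a^2$. At a source step, $[y(t-),y(t+)]$ contains only the 1-fronts which change sides and at most two existing 2-fronts, each of strength $O(a)$. So the remaining terms in (3.2) add up to at most $Cr(a+hM)$. The third quantity adds up to $Cra$. This proves (3.9).

If $t_0=0$, then $y(0+)\in I$. In an interior Riemann fan, $w$ lies between its two end values up to $O(a^3)$. In the fan at $x=0$, it lies between $w_0^h(0+)$ and the new boundary value.

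If $t_0>0$, there is no left front before $t_0$. Just after $t_0$, the interval $(0,y]$ contains only 1-fronts, newly created 2-fronts, and all or part of a wave emitted at $t_0$. By the preceding estimates, $w(t_0+,y+)$ is within $C\varepsilon$ of the segment joining $w(t_0-,0+)$ and $w(t_0+,0+)$. In both cases (3.10) follows. $\square$

We can now remove assumption (3.5). Applying (3.10) near the exits and then using (1.2), we obtain

$$
\max_i|\xi_i(t)|\le\|W_0^{\rm out}\|_{L^\infty}+C\varepsilon,\qquad |\zeta(t)|\le C|\xi(t)|. \tag{3.11}
$$

For small $c_0$, the errors $C\varepsilon$ are at most $a$. Then (3.10) gives $|z|,|w|\le C_1a$, where $C_1$ depends only on $G$.

A single event multiplies the amplitude by at most a fixed factor. Choose $C_2$ to be $C_1$ times this factor, and then choose $c_0$. By induction over the events, $W^h$ exists on $[0,1]$ and has amplitude at most $C_1a$.

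The next lemma expresses the spreading of rarefactions. Its leading constants do not depend on $M$.

**Lemma 3.3.** *Let $J=(x_1,x_2)\subset(0.6c,L)$, with $|J|\le1$ and with endpoints off the fronts at $t=1$. Put $\Delta_Jw=w(1,x_2)-w(1,x_1)$. Then*

$$
\Delta_Jw\le C|J|+C\varepsilon. \tag{3.12}
$$

*If $J_1,\dots,J_q$ are disjoint intervals of this kind, contained in one interval of length one, then*

$$
\sum_{i=1}^q\Delta_{J_i}w\le C+Cqh. \tag{3.13}
$$

**Proof.** For $\frac12\le t\le1$, consider the 2-fronts whose continuations lie in $J$ at time one. Let $n(t)$ be the sum of their signed strengths. When this set is nonempty, let $[\alpha(t),\beta(t)]$ be the convex hull of their positions.

By preservation of order, every 2-front in the hull belongs to the set, and disjoint intervals $J$ have disjoint hulls between events. The hull can jump only outwards as $t$ increases. It stays in $x>0.05c$, so it receives no front directly from a pipe end.

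**Part 1. Estimate of $n(t)$.** Put

$$
b_J=\sup_{1/2\le t\le1}|n(t)-n(1)|.
$$

Since $n$ changes only at corrections, Lemma 3.1(c) gives $\sum_ib_{J_i}\le C$.

Let $y_1,y_2$ be the curves (3.8) ending at $(1,x_1)$ and $(1,x_2)$. Then

$$
n(t)=w(t,y_2(t)+)-w(t,y_1(t)+)+O(Ma^2+h).
$$

Hence (3.9) also gives $b_J\le C\varepsilon$.

**Part 2. Estimate of the width.** Let $A(t)$ be the sum of $|\sigma|$ over the 1-fronts in the hull. Let $Z(t)$ be the sum of $|\sigma|^3+|d|$ over all fronts in the closed hull. We claim that

$$
n(1)\le b_J+C|J|+C\int_{1/2}^1(aA+Z)\,dt+Ch. \tag{3.14}
$$

We may assume $n(1)>b_J$. Then $n(t)\ge n(1)-b_J>0$, and the hull is nonempty on $[\frac12,1]$. Set

$$
P(z)=1-\frac{\partial_z\lambda_2(0)}{\lambda_2(0)-\lambda_1(0)}\,z,\qquad \Gamma(W)=P(z)\big(\lambda_2(W)-\lambda_1(0)\big),\qquad X(t)=\int_\alpha^\beta P(z)\,dx .
$$

Thus $\partial_z\Gamma(0)=0$ and $\partial_w\Gamma(0)>0$. Between events,

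$$
\dot X=P|_{\beta+}\big(\dot\beta-\lambda_1(0)\big)-P|_{\alpha-}\big(\dot\alpha-\lambda_1(0)\big)-\sum\big(\dot x-\lambda_1(0)\big)[P],
$$

where the sum runs over the fronts in the closed hull.

On a 1-front, $\dot x-\lambda_1(0)=O(a)$. On a 2-front, $[P]=O(|\sigma|^3+|d|)$. Using (3.4) at the two endpoints, we get

$$
\dot X\ge\Gamma(W(\beta+))-\Gamma(W(\alpha-))-C(aA+Z+h).
$$

Across the hull, $w$ changes by $n+O(Z)$ and $z$ changes by $O(A+Z)$. Since $\partial_z\Gamma=O(a)$, it follows that

$$
\dot X\ge C^{-1}\big(n(1)-b_J\big)-C(aA+Z+h).
$$

At an event, $X$ can decrease only through a source step, which multiplies it by at least $1-Chra$. The product of all these factors is at least $\frac12$. Integrating, and using $X\ge0$ and $X(1)\le2|J|$, we obtain (3.14).

**Part 3. Proof of (3.13).** The difference $\Delta_Jw-n(1)$ is the sum of the jumps of $w$ across the 1-fronts in $J$. For disjoint intervals, these differences add up to at most $C(Ma^2+h)$. At each time, the corresponding hulls satisfy $\sum A\le CM$ and $\sum Z\le C(Ma^2+h)$. Summing (3.14) and using (3.1) gives (3.13).

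**Part 4. Proof of (3.12).** All 2-fronts have speed $c+O(a)$. The hull is therefore contained in the band

$$
|x-x_1+c(1-t)|\le\ell,\qquad \ell=|J|+Ca .
$$

Let $\chi(s)=\min\{\max\{s+\ell,0\},2\ell\}$, and consider

$$
\sum|\sigma|\,\chi\big(x-x_1+c(1-t)\big),
$$

summed over the 1-fronts in the piece of a trapezoid containing $J$.

Since 1-fronts move to the left, this sum decreases at rate at least $cA(t)$. By Lemma 3.1, its initial value and its upward jumps add up to at most $CM\ell$. Hence

$$
\int_{1/2}^1A\,dt\le CM(|J|+a).
$$

Substituting this and $b_J\le C\varepsilon$ into (3.14) proves (3.12). $\square$

## 4 The existence and continuation of the entropy solution

**Lemma 4.1.** *Under (3.1), the rescaled problem has a solution on $[0,1]$ with $\|W(t)\|_{L^\infty}\le Ca$ and $V_1(W(t))\le CM$. Its boundary values have variation at most $CM$. At time one,*

$$
\|w\|_{L^\infty(0,0.8c)}\le C\|W_0^{\rm out}\|_{L^\infty}+C\varepsilon,\qquad \operatorname{TV}(w;(0,0.8c))\le C\operatorname{TV}W_0^{\rm out}+C, \tag{4.1}
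$$

$$
\|w\|_{L^\infty(L-0.1c,L)}\le\|w_0\|_{L^\infty(L-2c,L-0.5c)}+C\varepsilon. \tag{4.2}
$$

*In addition, for every interval $I\subset(0.6c,L)$ with $|I|\le1$, and almost all $x<x'$ in $I$,*

$$
w(1,x')-w(1,x)\le C(x'-x)+C\varepsilon,\qquad \operatorname{TV}(w(1);I)\le C. \tag{4.3}
$$

*The constants do not depend on $M,a,r$.*

**Proof.** The first three bounds hold for $W^h$ by Section 3. Along each front, for each of our entropy pairs,

$$
\big|\dot x[U]-[f]\big|\le C(h|\sigma|+|d|),\qquad [Q]-\dot x[E]\le C(h|\sigma|+|d|).
$$

The sum of these errors tends to zero with $h$. A source step changes $U$ by $hrg+O(h^2)$ and $E$ by $hr\nabla E\cdot g+O(h^2)$. Also,

$$
\|W^h(t)-W^h(s)\|_{L^1}\le CLM(|t-s|+h).
$$

The argument of Lemma 2.3 therefore gives a solution as $h\to0$ along a subsequence. We may assume convergence almost everywhere at $t=1$.

The amplitude bounds in (4.1) and (4.2) follow from (3.10) and (3.11). No 2-front present at $t=0+$ has its continuation in $(0,0.8c)$ at time one. Thus Lemma 3.1(c),(d) bounds the total strength of the 2-fronts there. The 1-fronts contribute at most $C(Ma^2+h)$ to the variation of $w$. This proves the second bound in (4.1).

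The first bound in (4.3) is the limit of (3.12). Letting $h\to0$ in (3.13), with the intervals fixed, bounds the positive variation of $w(1)$ on $I$. The negative variation differs from it by at most $Ca$. $\square$

Three such steps give a variation bound independent of the initial one, and an amplitude bound in terms of the energy. We state this in the original variables.

**Lemma 4.2.** *There exist $M_0\ge1$ and $a_*,r_0>0$ with the following property. If*

$$
r\le r_0,\qquad \|W_0\|_{L^\infty}\le a\le a_*,\qquad V_r(W_0)\le3M_0,
$$

*then there is a solution on $[0,3r]$ such that*

$$
V_r(W(3r))\le M_0,\qquad \|W(3r)\|_{L^\infty}\le Ce_r(W_0)^{1/3}+\frac a4. \tag{4.4}
$$

*On this interval, $\|W(t)\|_{L^\infty}\le Ca$, $V_r(W(t))\le C$, and the boundary values have variation at most $C$.*

**Proof.** Rescale, and first let $V_1(W_0)\le M$ with $M\ge1$ arbitrary. If $M^2a+Mr$ is small enough, Lemma 4.1 applies successively on $[0,1]$, $[1,2]$ and $[2,3]$. By Lemma 2.2, $e_1(W(t))\le Ce_1(W_0)$ throughout.

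Let $t\in\{1,2,3\}$ and $x\in(0.7c,L-0.1c)$. Suppose that $s=|w(t,x)|$ exceeds a large multiple of $\varepsilon$. By (4.3), $|w|\ge s/2$ on an interval of length $s/C$. This interval lies to the left of $x$ if $w(t,x)>0$, and to the right if $w(t,x)<0$. It is contained in $(0.6c,L)$ because $s\le Ca$ is small. Hence $s^3\le Ce_1(W_0)$, and so

$$
|w(t,x)|\le Ce_1(W_0)^{1/3}+C\varepsilon. \tag{4.5}
$$

By (4.2), estimate (4.5) extends to $(0.7c,L)$ at $t=2$ and $t=3$. In particular, it holds for $W^{\rm out}(2)$. By (4.1), it then holds on the whole network at $t=3$.

Similarly, (4.3) gives $\operatorname{TV}W^{\rm out}(2)\le C$. Applying (4.1) and (4.3) in the last step, we get $V_1(W(3))\le M_0$, where $M_0$ does not depend on $M$.

Now take $M=3M_0$. Choose $a_*$ and $r_0$ so small that the above applies and the final error $C\varepsilon=C(M^2a+r)a$ is at most $a/4$. $\square$

**Proposition 4.1.** *For every smooth $G$ with $G(0)=0$, there exist $\delta,\varepsilon_0,\nu_0,T_0>0$ such that the following holds. If $\|W_0\|_{L^\infty}\le\delta$, there is a solution either on $[0,\infty)$, or on an interval $[0,T]$ with $T\ge T_0$ and $\|W(T)\|_{L^2}>\varepsilon_0$. It satisfies $\operatorname{TV}W(t)\le C(1+t^{-1})$ and*

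$$
\|W(t)\|_{L^\infty}\le C\min\big\{\|W_0\|_{L^\infty}^{2/3},\ t^{-1/3}\|W_0\|_{L^2}^{2/3}\big\}\qquad(t\le T_0), \tag{4.6}
$$

$$
\|W(t)\|_{L^\infty}\le C\sup_{0\le s\le t}e^{-\nu_0(t-s)}\|W(s)\|_{L^2}^{2/3}\qquad(t\ge T_0). \tag{4.7}
$$

*The numbers $\delta$ and $\varepsilon_0$ may be decreased at will.*

**Proof.** **Part 1. Construction near $t=0$.** Put $r_n=2^{-n}r_0$ and $T_0=6r_0$. Let $W_0^k$ be the piecewise constant average of $W_0$ on $2^k$ equal cells. Choose $n(k)\ge k$ with $r_{n(k)}<2^{-k}$. Then $V_{r_{n(k)}}(W_0^k)\le C\delta\le M_0$.

Apply Lemma 4.2 on $[0,3r_{n(k)}]$. Then apply it on $[3r_n,6r_n]$ with $r=r_n$, for $n=n(k),\dots,0$. Since $V_{2r}\le3V_r$, the variation hypothesis is recovered at each step.

To check the amplitude hypothesis, set

$$
a_n=\|W^k(3r_n)\|_{L^\infty},\qquad b_n=\min\big\{\|W_0\|_{L^\infty}^2,\ r_n^{-1}\|W_0\|_{L^2}^2\big\}^{1/3}.
$$

Three applications of Lemma 2.2 to the solution already constructed give

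$$
e_{r_n}(W^k(3r_n))\le Ce_{r_n}(W_0^k)\le Cb_n^3 .
$$

The constant does not depend on the number of previous steps. By (4.4), $a_{n-1}\le Cb_n+a_n/4$. Since $b_{n+1}\le2b_n$, induction yields

$$
a_n\le Cb_n+4^{\,n-n(k)}\|W_0\|_{L^\infty}.
$$

This is at most $a_*$ when $\delta$ is small, so the construction reaches $T_0$.

On $[3r_n,6r_n]$, the total variation is at most $C/r_n$. Lemma 2.3 and a diagonal argument give a limit on $(0,T_0]$ as $k\to\infty$. It satisfies (4.6), $\operatorname{TV}W(t)\le C/t$ and $V_{r_0}(W(T_0))\le M_0$.

It remains to verify the initial condition. For $0\le\phi\in C_c^\infty(0,1)$, the limit satisfies

$$
\Big|\int(U(t)-U_0)\phi\,dx\Big|\le C_\phi t,\qquad \int\big(E(U(t))-E(U_0)\big)\phi\,dx\le C_\phi t .
$$

The first inequality gives weak convergence to $U_0$ as $t\to0$. The second, with the uniform convexity of $E$, upgrades this to strong convergence in $L^2$.

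**Part 2. Continuation.** Put $t_n=T_0+3nr_0$. Apply Lemma 4.2 with $r=r_0$ at each $t_n$, and stop if $\|W(t_n)\|_{L^2}>\varepsilon_0$. By (4.4), $V_{r_0}(W(t_n))\le M_0$ and

$$
\|W(t_{n+1})\|_{L^\infty}\le C\|W(t_n)\|_{L^2}^{2/3}+\tfrac14\|W(t_n)\|_{L^\infty}.
$$

If $C\varepsilon_0^{2/3}\le a_*/2$, the amplitude at these times stays below $a_*$. Summing the recursion gives (4.7) with $e^{3r_0\nu_0}=2$. $\square$

## 5 Proof of the main theorem

**Proof of Theorem 1.1.** Take the solution of Proposition 4.1. Its amplitude is at most $C(\delta^{2/3}+\varepsilon_0^{2/3})$. It suffices to estimate its $L^2$ norm.

In case (i), the entropy inequality and (1.3) show that $\sum_j\int E_j(U_j)\,dx$ is nonincreasing. Thus $\|W(t)\|_{L^2}\le C\|W_0\|_{L^2}<\varepsilon_0$ for small $\delta$. The solution is global, and (1.4) follows from Proposition 4.1.

In cases (ii) and (iii), let $D_{j,1},D_{j,2}$ be the entries of $D$ corresponding to $z_j,w_j$. Lemma 2.1 provides entropies $\hat E_j,\tilde E_j$ whose fluxes have the quadratic parts

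$$
-D_{j,1}^2z_j^2+D_{j,2}^2w_j^2\qquad\text{and}\qquad D_{j,1}^2z_j^2+D_{j,2}^2w_j^2,
$$

respectively. The entropies $\hat E_j\pm\frac12\tilde E_j$ are uniformly convex, and we include them in the list of Section 2. For $|\theta|\le\frac12$, set

$$
\mathcal L_\theta(t)=\sum_j\int_0^1\big(\hat E_j+\theta(1-2x)\tilde E_j\big)dx .
$$

The integrand is a convex combination of these two entropies, so $\mathcal L_\theta$ is uniformly equivalent to $\|W\|_{L^2}^2$. On a time interval where the amplitude is at most $a$, the entropy inequalities give

$$
\frac{d\mathcal L_\theta}{dt}\le(1+\theta)|D\zeta|^2-(1-\theta)|D\xi|^2+Ca|\xi|^2-2\theta\|DW\|_{L^2}^2+Ca\|W\|_{L^2}^2. \tag{5.1}
$$

In case (ii), fix $\theta>0$ with $(1+\theta)\|DG'(0)D^{-1}\|^2<1-\theta$. For small $a$, the boundary terms in (5.1) have nonpositive sum, and $\mathcal L_\theta$ decays exponentially. Proposition 4.1 gives global existence and the asserted estimates.

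In case (iii), $|D\zeta|^2\le|D\xi|^2+Ca|\xi|^2$. Choosing $\theta=-C'a$ with $C'$ large makes the boundary terms nonpositive. Therefore

$$
\|W(t)\|_{L^2}\le Ce^{Ca(t-s)}\|W(s)\|_{L^2}. \tag{5.2}
$$

Write $\eta=\|W_0\|_{L^2}$. By (5.2), the $L^2$ norm is at most $C\eta$ on $[0,T_0]$. As long as it remains below $K\eta$, estimate (4.7) allows $a=C(K\eta)^{2/3}$ after $T_0$. Hence

$$
\|W(t)\|_{L^2}\le C''\eta\exp\big(C(K\eta)^{2/3}t\big),
$$

with $C''$ independent of $K$. Take $K=4C''$, and decrease $\delta$ so that $K\eta<\varepsilon_0$. By continuity, the bound $K\eta$ persists for $t\le C^{-1}\eta^{-2/3}$. This proves (iii). $\square$

**Proof of Corollary 1.1.** At the state of rest, (1.5) has the genuinely nonlinear eigenvalues $\pm c$, where $c^2=p'(\bar\rho)$.

Linearize (1.6) at a vertex. The density perturbations have a common value $\rho'$, and $\sum S_jv_j=0$. If the invariants arriving at the vertex vanish, then $v_j=c\rho'/\bar\rho$ at every adjacent end. This forces $\rho'=0$ and $v_j=0$. By the implicit function theorem, (1.6) therefore has the form (1.2), after each pipe is rescaled to unit length.

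In the rescaled pipes, take

$$
E_j=L_jS_j\Big(\tfrac12\rho_jv_j^2+\int_{\bar\rho}^{\rho_j}H(s)\,ds\Big),\qquad Q_j=S_j\rho_jv_j\big(H(\rho_j)+\tfrac12v_j^2\big).
$$

By (1.6), the energy fluxes cancel at every vertex. Moreover,

$$
\nabla E_j\cdot g_j=-L_jS_j\kappa_j\rho_j|v_j|^3\le0 .
$$

Hence (1.3) holds and Theorem 1.1(i) applies. The quadratic part of the flux identity reads $|DG'(0)\xi|=|D\xi|$ for a positive diagonal matrix $D$. This also justifies Remark 1.2.

Suppose now that all $\kappa_j>0$. The energy inequality gives $\int_0^\infty\!\int|v|^3\,dx\,dt<\infty$. For any sequence $s_n\to\infty$, Lemmas 4.2 and 2.3 show that a subsequence of $U(s_n+\cdot)$ converges in $C([0,1];L^1)$ to a solution with $v=0$.

By (1.5), the limiting density is constant in each pipe. By (1.6) and connectedness, these constants agree. Conservation of mass shows that their value is $\bar\rho$. Thus $\|U(t)\|_{L^2}\to0$, and (4.7) gives convergence in $L^\infty$. $\square$
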